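\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\bf E}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[A short proof of the capacity estimate for G-regularity]{A short proof of the capacity estimate for G-regularity of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delmas and Dhersin proved that the excursion measure of the event that the graph of the Brownian snake meets a Borel set $A\subset(0,\infty)\times\R^d$ lies between $\frac14\capa(A)$ and $C_0\capa(A)$, where $\capa$ is a parabolic capacity weighted by the heat kernel. We give a short proof, with the constants $\frac12$ and $200$ in every dimension. Both bounds are derived from the integral equation for the occupation measure of the snake. The analytic estimate behind the upper bound comes from three Gaussian integrations by parts.
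\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the estimate by which Delmas and Dhersin \cite{DD} characterized G-regularity for super-Brownian motion. Fix $d\geq1$, and write $E=(0,\infty)\times\R^d$ and $E_T=(0,T)\times\R^d$. Let $A\subset E$ be a Borel set. In the terminology of Dynkin \cite{Dy93}, the origin is G-regular for $A^c$ when the graph of a super-Brownian motion issued from $\delta_0$ at time $0$ almost surely meets $A\cap E_\varepsilon$ for every $\varepsilon>0$.

The relevant capacity is built from the heat kernel, $p(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ for $t>0$ and $p(t,x)=0$ for $t\leq0$. To a probability measure $\nu$ on $E$ we attach a potential and an energy,
\[
v_\nu(s,y)=\iint_E\frac{p(t-s,x-y)}{p(t,x)}\,\nu(dt,dx),
\qquad
I(\nu)=\iint_E p\,v_\nu^2\,ds\,dy,
\]
and we put
\[
\capa(A)=\big[\inf\{I(\nu);\ \nu(A)=1\}\big]^{-1}.
\]

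The sets which the graph never meets were identified by Dynkin \cite{Dy92}. They are the removable singularities studied by Baras and Pierre \cite{BP}. Two-sided capacity estimates were obtained by Dhersin and Le~Gall \cite{DLG} for the range, and in \cite{DD} for the graph. Later estimates for $\partial_tu-\Delta u+u^q=0$, in terms of translation invariant capacities, are due to Marcus and V\'eron \cite{MV} and to Nguyen and V\'eron \cite{NV}.

The estimate is stated in terms of Le~Gall's Brownian snake $(W_s)$, for which we refer to \cite{LG99}. Let $\N_{r,x}$ be its excursion measure from the point $x$ at time $r\geq0$. Each $W_s$ is a path in $\R^d$, defined on $[r,\zeta_s]$, which starts at $x$ and ends at a point $\hat W_s$. The process $(\zeta_s-r,\,0\leq s\leq\sigma)$ follows It\^o's measure of positive Brownian excursions, normalized by
\begin{equation}\label{eq:height}
\N_{r,x}\big[\sup\nolimits_s\zeta_s\geq r+\varepsilon\big]=\frac1{2\varepsilon},\qquad\varepsilon>0.
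\end{equation}
In particular $\N_{r,x}$ has infinite mass. Given $\zeta$, the paths $W_s$ and $W_{s'}$ are Brownian, agree up to time $\min_{[s,s']}\zeta$, and then move independently. The map $s\mapsto(\zeta_s,\hat W_s)$ is continuous. The graph of the snake and its hitting measure are
\[
\cg^*=\{(\zeta_s,\hat W_s);\ 0<s<\sigma\},
\qquad
H(A)=\N_{0,0}[\cg^*\cap A\neq\emptyset].
\]

We use only one further property of the snake, the basic equation for its occupation measure \cite[Section IV.3]{LG99}. Set
\[
Gh(r,x)=\iint_E p(t-r,y-x)\,h(t,y)\,dt\,dy.
\]
If $g\geq0$ is bounded, Borel, and vanishes outside some $E_T$, then the function
\[
u(r,x)=\N_{r,x}\Big[1-\exp\Big(-\int_0^\sigma g(\zeta_s,\hat W_s)\,ds\Big)\Big]
\]
satisfies
\begin{equation}\label{eq:snake}
u+2G(u^2)=Gg\qquad\text{on }[0,\infty)\times\R^d.
\end{equation}

\begin{theorem}\label{th:main}
For every $d\geq1$ and every Borel set $A\subset E$,
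\[
\tfrac12\capa(A)\leq\N_{0,0}[\cg^*\cap A\neq\emptyset]\leq200\capa(A).
\]
\end{theorem}

This is Theorem 1 of \cite{DD}, where the lower constant is $\frac14$ and the proof gives an upper constant depending on $d$. The constant $\frac12$ is optimal. Indeed, for $A=\{1\}\times\R^d$ we have $H(A)=\frac12$ by \eqref{eq:height}, while $\nu=\delta_1(dt)\,p(1,x)dx$ has energy $1$.

In \cite{DD}, the upper bound goes through the equivalence of $\capa$ with a weighted Sobolev capacity. That equivalence rests on Hermite expansions, Hardy's inequality and several approximation arguments. The lower bound uses additive functionals of the snake and their energy. None of these tools is needed here. The main point is that the three parts of the Sobolev norm of \cite{DD} (time derivative, drift terms, second derivatives) need not each be controlled. It is enough to bound the gradient of a potential in $L^4$ on the set where the potential is below $1$. This is elementary if the drift and the Laplacian are kept together as an Ornstein--Uhlenbeck operator, and we do it in section 2. In section 3 we obtain the upper bound by completing a square in \eqref{eq:snake}. In section 4 the same equation gives the lower bound. Only bounded solutions of \eqref{eq:snake} occur, and they are never differentiated.

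Several ideas are borrowed. The operator $\Lambda$ below, the test function $\psi^4$ and the use of an $L^4$ gradient bound are in \cite{DD}, and this way of testing the equation goes back to \cite{BP} and \cite{DLG}. Truncation of nonnegative potentials, and its proof by integration by parts, are due to Maz'ya \cite{Ma} and Adams \cite{Ad}. Hinz and Kang \cite{HK} proved a dimension-free elliptic version for Gaussian measures, using maximal functions. The first two steps in section 2 are the classical parabolic energy estimate and the integrated Bochner formula (see \cite{BE}). Lemma \ref{lem:dual} is a form of the duality theorem of Meyers \cite{Me}. The killing weight in section 4 and the value $\frac12$ are suggested by Le~Gall's description of the capacitary measures of the snake \cite{LG94}. Apart from \eqref{eq:snake} and Choquet's capacitability theorem, we prove what we use from these works.

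The regularity criterion of \cite{DD} follows at once.

\begin{corollary}
Let $A\subset E$ be a Borel set. The origin is G-regular for $A^c$ exactly when $\capa(A)=\infty$.
\end{corollary}

Indeed, the graph of super-Brownian motion is the union of the graphs of a Poisson family of snakes with intensity $\N_{0,0}$. It therefore meets $A\cap E_\varepsilon$ with probability $1-e^{-H(A\cap E_\varepsilon)}$. Since $H(A\setminus E_\varepsilon)\leq1/(2\varepsilon)$, this probability is $1$ if and only if $H(A)=\infty$.

\section{Truncation of potentials in a weighted space}

For functions on $E$, write $\langle f,h\rangle=\iint_E pfh\,dt\,dx$ and $\|f\|^2=\langle f,f\rangle$, so that $I(\nu)=\|v_\nu\|^2$. A subscript $T$ means that the integral is restricted to $E_T$. Define
\[
\Lambda f(t,x)=\frac1{p(t,x)}\iint_E p(t-s,x-y)\,p(s,y)f(s,y)\,ds\,dy.
\]
For nonnegative Borel functions $f$ and $h$, Fubini's theorem gives
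\begin{equation}\label{eq:adjoint}
\int\Lambda f\,d\nu=\langle v_\nu,f\rangle,
\qquad
\langle h,\Lambda f\rangle=\langle Gh,f\rangle.
\end{equation}
Let $\mathcal D_+$ be the set of nonnegative smooth functions with compact support in $E$.

\begin{proposition}\label{prop:trunc}
Let $f\in\mathcal D_+$ and $\psi=(1-\Lambda f)_+$. There is a Borel function $F\geq0$ such that
\[
\psi^4+\Lambda(\psi^2F)=1\quad\text{on }E,
\qquad
\|F\|\leq40\|f\|.
\]
\end{proposition}

\begin{proof}
The symbols $\nabla$, $\Delta$ and $\nabla^2$ refer to the space variable, and $|\nabla^2\varphi|$ is the Hilbert--Schmidt norm of the Hessian. Introduce
\[
L=\Delta-\frac xt\cdot\nabla,
\qquad
S=\partial_t+\frac x{2t}\cdot\nabla,
\qquad
D=S-\frac12L=\partial_t+\frac xt\cdot\nabla-\frac12\Delta.
\]
Since $p$ solves the heat equation on $E$ and $\nabla p=-px/t$, we have $(\partial_t-\frac12\Delta)(p\theta)=pD\theta$. We shall also use the identities
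\begin{equation}\label{eq:ibp}
\int p\,\theta\,L\chi\,dx=-\int p\,\nabla\theta\cdot\nabla\chi\,dx,
\qquad
\frac d{dt}\int p\,\theta\,dx=\int p\,S\theta\,dx.
\end{equation}
The first is an integration by parts, and the second follows from the substitution $x=\sqrt t\,z$. They hold when the functions and the derivatives involved grow at most polynomially in $x$, locally uniformly in $t$. In the first one, $\theta$ need only be locally Lipschitz.

Put $\varphi=\Lambda f\geq0$. The function $p\varphi$ is the space-time convolution of $p$ with the test function $pf$. Hence $\varphi$ is smooth, vanishes for small $t$, and satisfies $D\varphi=f$. With $Z$ a standard Gaussian vector, the definition of $\Lambda$ reads
\[
\varphi(t,x)=\int_0^t\EE\,f\Big(s,\frac st\,x+\sqrt{s(t-s)/t}\;Z\Big)\,ds.
\]
So $\varphi$ and all its space derivatives are bounded on each $E_T$. By the equation $D\varphi=f$, the functions $\partial_t\varphi$ and $\partial_t\nabla\varphi$ are $O(1+|x|)$ on $E_T$. This justifies every use of \eqref{eq:ibp} below, and shows that all the norms $\|\cdot\|_T$ which appear are finite.

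\smallskip
\textbf{First step:} $\|L\varphi\|_T\leq2\|f\|$. From \eqref{eq:ibp} and $\nabla S\varphi=S\nabla\varphi+\frac1{2t}\nabla\varphi$,
\[
-\int p\,S\varphi\,L\varphi\,dx
=\frac12\frac d{dt}\int p\,|\nabla\varphi|^2dx+\frac1{2t}\int p\,|\nabla\varphi|^2dx.
\]
As $\varphi$ vanishes for small $t$, integration over $(0,T)$ gives $\langle S\varphi,L\varphi\rangle_T\leq0$. Therefore $\|f\|^2\geq\|S\varphi-\frac12L\varphi\|_T^2\geq\frac14\|L\varphi\|_T^2$.

\smallskip
\textbf{Second step:} $\|\nabla^2\varphi\|_T\leq\|L\varphi\|_T$. From \eqref{eq:ibp} and $\nabla L\varphi=L\nabla\varphi-\frac1t\nabla\varphi$,
\[
\int p\,(L\varphi)^2dx=-\int p\,\nabla\varphi\cdot\nabla L\varphi\,dx
=\int p\,|\nabla^2\varphi|^2dx+\frac1t\int p\,|\nabla\varphi|^2dx.
\]
Drop the last term and integrate over $(0,T)$.

\smallskip
\textbf{Third step:} the function $q=|\nabla\varphi|^2\ind_{\{\varphi<1\}}$ satisfies $\|q\|\leq6\|f\|$. Apply \eqref{eq:ibp} with $\theta=\psi|\nabla\varphi|^2$ and $\chi=\varphi$. Since $\nabla\psi=-\ind_{\{\varphi<1\}}\nabla\varphi$ almost everywhere and $0\leq\psi\leq\ind_{\{\varphi<1\}}$, we find
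\begin{align*}
\int p\,q^2dx
&=\int p\,\psi\,\big(|\nabla\varphi|^2L\varphi+2\,\nabla\varphi\cdot(\nabla^2\varphi)\nabla\varphi\big)\,dx\\
&\leq\int p\,q\,\big(|L\varphi|+2|\nabla^2\varphi|\big)\,dx.
\end{align*}
The Cauchy--Schwarz inequality and the first two steps give
\[
\|q\|_T\leq\|L\varphi\|_T+2\|\nabla^2\varphi\|_T\leq6\|f\|,
\]
and we let $T\to\infty$.

\smallskip
To conclude, set $F=4\psi f+6q$, so that $\|F\|\leq(4+36)\|f\|$. The function $1-\psi^4$ is of class $C^2$, and by the chain rule
\[
D(1-\psi^4)=4\psi^3D\varphi+6\psi^2|\nabla\varphi|^2=\psi^2F.
\]
Thus $w=p\,(1-\psi^4)$ solves $(\partial_t-\frac12\Delta)w=p\,\psi^2F$. It vanishes for small $t$, and $w$, $\partial_tw$, $\nabla w$, $\nabla^2w$ are bounded on each $E_T$. By Duhamel's formula, $w$ is the convolution of $p$ with $p\,\psi^2F$. This says that $1-\psi^4=\Lambda(\psi^2F)$.
\end{proof}

The next lemma supplies the function $f$. Working with smooth functions from the start saves us from regularizing afterwards.

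\begin{lemma}\label{lem:dual}
Let $K\subset E$ be a nonempty compact set and let $\capa(K)<c<\infty$. There is $f\in\mathcal D_+$ with $\|f\|^2\leq c$ and $\Lambda f>1$ on $K$.
\end{lemma}

\begin{proof}
Suppose not. Then, in $C(K)$, the convex set $\{\Lambda f|_K;\ f\in\mathcal D_+,\ \|f\|^2\leq c\}$ is disjoint from the open convex set $\{h;\ h>1\text{ on }K\}$. By the Hahn--Banach theorem there is a nonzero signed measure $\nu$ on $K$ with $\int\Lambda f\,d\nu\leq\int h\,d\nu$ for all such $f$ and $h$. Taking $f=0$ and rescaling $h$, we see that $\int h\,d\nu\geq0$ whenever $h>0$. So $\nu$ is positive, and we normalize it to be a probability measure. Letting $h\downarrow1$ and using \eqref{eq:adjoint}, we get
\[
\langle v_\nu,f\rangle\leq1\qquad\text{for all }f\in\mathcal D_+\text{ with }\|f\|^2\leq c.
\]
By density and Fatou's lemma, this extends to all Borel $f\geq0$ with $\|f\|^2\leq c$. Hence $I(\nu)=\|v_\nu\|^2\leq1/c$, which contradicts $\capa(K)<c$.
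\end{proof}

\section{Upper bound for the hitting measure}

We begin with an approximation which serves for both bounds. Let $U\subset E$ be open. For $n\geq1$, let $u_n$ be the function $u$ of \eqref{eq:snake} associated with $g_n=n\ind_{U\cap E_n}$, and put $h_n=g_n-2u_n^2$. Since $0\leq u_n\leq Gg_n$, the functions $u_n$ and $h_n$ are bounded and vanish for $t\geq n$. Equation \eqref{eq:snake} becomes
\begin{equation}\label{eq:un}
u_n=Gh_n,\qquad\text{and in particular}\qquad u_n(0,0)=\langle h_n,1\rangle.
\end{equation}
By continuity, $\cg^*$ meets $U$ if and only if $(\zeta_s,\hat W_s)$ spends positive time in $U$. So $u_n(r,x)$ increases to $\N_{r,x}[\cg^*\cap U\neq\emptyset]$. If $(r,x)\in U$, this event has full measure, and $\N_{r,x}$ is infinite. Thus
\begin{equation}\label{eq:limit}
u_n(0,0)\uparrow H(U),
\qquad
u_n\uparrow\infty\quad\text{on }U.
\end{equation}

Now let $K\subset E$ be a nonempty compact set, let $\capa(K)<c<\infty$, and take $f$ from Lemma \ref{lem:dual}. Let $\psi$ and $F$ be as in Proposition \ref{prop:trunc}. Choose $U=\{\Lambda f>1\}$. This open set contains $K$, and $g_n\psi=0$. By \eqref{eq:un}, Proposition \ref{prop:trunc} and \eqref{eq:adjoint},
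\begin{align*}
u_n(0,0)
&=\langle h_n,\psi^4\rangle+\langle h_n,\Lambda(\psi^2F)\rangle\\
&=-2\|u_n\psi^2\|^2+\langle u_n\psi^2,F\rangle
\;\leq\;\tfrac18\|F\|^2\;\leq\;200\,c.
\end{align*}
Here \eqref{eq:adjoint} applies to the signed function $h_n$ because $\langle|h_n|,\Lambda(\psi^2F)\rangle\leq\langle|h_n|,1\rangle<\infty$, and the first inequality is $ab-2a^2\leq b^2/8$. By \eqref{eq:limit} we get $H(K)\leq H(U)\leq200\,c$. Letting $c\downarrow\capa(K)$, we obtain
\begin{equation}\label{eq:upper}
H(K)\leq200\capa(K)\qquad\text{for every compact }K\subset E,
\end{equation}
the cases $K=\emptyset$ and $\capa(K)=\infty$ being trivial.

\section{Lower bound for the hitting measure and proof of Theorem \ref{th:main}}

Let $U\subset E$ be open and let $\nu$ be a probability measure with $\nu(U)=1$. We show that
\begin{equation}\label{eq:lower}
H(U)\geq\frac1{2I(\nu)}.
\end{equation}
We may assume that $H(U)$ and $I(\nu)$ are finite. Take $u_n$ and $h_n$ as in section 3. Let $B$ be a Brownian motion started at $0$ under $\EE$, and a Brownian bridge from $(0,0)$ to $(t,x)$ under $\EE^{t,x}$. In time integrals, functions on $E$ are evaluated along the graph of $B$. Set
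\[
M_t=\exp\Big(-2\int_0^tu_n\,ds\Big),
\qquad
J=\EE\int_0^\infty u_n^2M_s^2\,ds<\infty.
\]
By \eqref{eq:un} and the Markov property, $u_n(s,B_s)$ is the conditional expectation of $\int_s^\infty h_n\,dt$ given the path up to time $s$. Moreover $\int_0^t4u_nM_s^2\,ds=1-M_t^2$ and $-h_n\leq2u_n^2$. Hence
\[
4J=\EE\int_0^\infty4u_nM_s^2\Big(\int_s^\infty h_n\,dt\Big)ds
=\EE\int_0^\infty h_n\,(1-M_t^2)\,dt\leq u_n(0,0)+2J,
\]
so that $2J\leq H(U)$.

On the path up to a time $s<t$, the law of the bridge has density $p(t-s,x-B_s)/p(t,x)$ with respect to that of Brownian motion. Since $1-M_t=\int_0^t2u_nM_s\,ds$, Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{align*}
\iint_E\EE^{t,x}[1-M_t]\,\nu(dt,dx)
&=2\,\EE\int_0^\infty u_nM_s\,v_\nu\,ds\\
&\leq2\sqrt{J\,I(\nu)}\leq\sqrt{2H(U)\,I(\nu)}.
\end{align*}
A bridge which ends at $(t,x)\in U$ spends positive time in $U$. By \eqref{eq:limit}, its weight $M_t$ decreases to $0$ as $n\to\infty$. The left-hand side therefore tends to $1$, and \eqref{eq:lower} follows.

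\begin{proof}[Proof of Theorem \ref{th:main}]
Under $\N_{0,0}$, the graph $\cg^*$ is the trace on $E$ of the compact set $\{(\zeta_s,\hat W_s);\ 0\leq s\leq\sigma\}$, so it is closed in $E$. By \eqref{eq:height}, $H$ is finite on compact subsets of $E$. It follows that $H(K_j)\downarrow H(K)$ when compact sets $K_j$ decrease to $K$. From its definition, $H$ is increasing and satisfies
\[
H(K\cup K')+H(K\cap K')\leq H(K)+H(K').
\]
Its value on an open set is the supremum of its values on compact subsets. For a set function with these properties, Choquet's capacitability theorem \cite{Ch} states that, for every Borel set $A\subset E$,
\[
\sup\{H(K);\ K\subset A\text{ compact}\}=\inf\{H(U);\ U\supset A\text{ open}\}.
\]
(Applied to the relatively compact Borel subsets of $A$, this also shows that $\{\cg^*\cap A\neq\emptyset\}$ is measurable for the completion of $\N_{0,0}$.) Both sides are thus equal to $H(A)$. By \eqref{eq:upper}, the left-hand side is at most $200\capa(A)$. By \eqref{eq:lower}, the right-hand side is at least $1/(2I(\nu))$ for every probability measure $\nu$ with $\nu(A)=1$, and hence at least $\frac12\capa(A)$.
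\end{proof}

\end{document}
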